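\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[noend,linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\SetKwInput{Input}{Input}
\SetKwInput{Output}{Output}
\DontPrintSemicolon
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Additive Approximability of Supermodular Multi-Agent Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

A principal pays a team of agents for hidden effort by promising each of them a share of the reward. We consider supermodular rewards, under which the agents complement one another. Deo-Campo Vuong, Dughmi, Patel and Prasad~\cite{DDPP} showed that the principal's optimal utility admits no multiplicative approximation unless $\mathcal P=\mathcal{NP}$, and asked whether it admits an additive PTAS. They gave one for the edge density of a graph with equal costs, and Pashkovich and Skitsko~\cite{PS} extended it to arbitrary costs.

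We answer the general question in the negative and determine what can be achieved instead. Let the full team have reward $1$. With $n$ agents and polynomially many oracle queries, the best additive error is $1-\Theta(\ln^2 n/n)$, and every constant error below $1$ requires $2^{\Omega(n)}$ queries. If the reward is given explicitly by a weighted hypergraph of rank $r$, the best additive error in polynomial time is $1-(\euler+o(1))\ln r/r$, unless $\mathcal P=\mathcal{NP}$. Correspondingly, the best approximation ratio for the principal's loss is $(1+o(1))\,r/(\euler\ln r)$. One deterministic algorithm attains all of these bounds. Finally, even unweighted graphs admit no additive PTAS, unless $\mathcal P=\mathcal{NP}$, once the error is measured against the reward of the full team.

\section{Introduction}

How to reward a team when only its joint output is visible is a basic question of contract theory~\cite{Holmstrom}. The question is especially pressing when the members of the team depend on each other. Then one agent's withdrawal makes the effort of all others less productive, and so makes them more expensive to motivate.

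The algorithmic study of this question began with~\cite{BFN,DEFK}. It has been very successful for agents who are substitutes: submodular rewards admit a constant factor approximation~\cite{DEFK}. Much less is known for complements. For supermodular rewards it is $\mathcal{NP}$-hard to decide whether the principal can obtain positive utility~\cite{DDPP}. However, the utility guaranteed by that reduction is only $\Omega(1/n^2)$. This leaves room for an algorithm that finds a nearly optimal contract whenever a substantial utility is at stake.

Whether such an additive PTAS exists for supermodular rewards is the main question left open in~\cite{DDPP}. Additive PTASes are known when the reward of a team is the number of edges that it induces in a graph, divided by $\binom n2$, first for equal costs~\cite{DDPP} and then for general costs~\cite{PS}. We show that they do not extend to supermodular rewards. Even if the principal can keep a $1-o(1)$ fraction of the largest possible reward, no efficient algorithm finds a contract with any positive utility. We also locate the point at which this difficulty begins, up to a constant factor for general supermodular functions, and with the sharp leading constant for hypergraphs of bounded rank.

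The matching algorithm is of interest in its own right. It replaces each cost by its square root, lists the sets that a \emph{single} agent with these costs would demand, and returns the best of them. It needs no sampling and no density assumption. Our lower bounds show that, asymptotically in the rank, no polynomial time algorithm has a better worst case guarantee.

\subsection{Related Work}

The closest works are~\cite{DDPP,PS}. Their schemes adapt the sampling method for dense problems of~\cite{AKK}. On the negative side, \cite{DDPP} excludes a multiplicative approximation and an additive FPTAS, but not any constant additive error. In the richer model where each agent controls many actions, \cite{EFMS} excludes a multiplicative approximation for supermodular rewards already with two agents. For substitutes we refer to~\cite{DEFK,FSS}, and for a broader picture to the survey~\cite{DFT}. In our setting nothing is gained by passing from pure to coarse correlated equilibria~\cite{DEFK2}, so we consider only pure ones.

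Several of our ingredients are known. Prices proportional to $\sqrt{c_i}$ were introduced in~\cite{DEFK} for submodular and XOS rewards, and the same scaling underlies the pseudo-cores of~\cite{PS}. The demanded sets of a supermodular function form a chain, which is the decomposition of Fujishige~\cite{Fujishige}. This chain is used in~\cite{DDPP,DFG} to solve the single-agent problem. Our algorithmic contribution is the analysis of the multi-agent payments along it.

Our query lower bound hides a random set, a standard method, see e.g.~\cite{SF}. It also uses a costly agent who is needed for any positive reward. Such a gate, together with a heavy edge that amplifies a successful test, appears in~\cite{EFMS}. For additive hardness the amplification must in addition cost almost nothing in payments, and this is the main issue in our constructions. The passage from lists of labels to labelings in projection games is standard. An encoding of maximum cuts in the payments of auxiliary agents, which we use for graphs, was given for OXS rewards in~\cite{FSS}.

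\subsection{The Contract Design Setting}

There is a set $V$ of $n$ agents, and agent $i$ has a cost $c_i\ge0$ for exerting effort. If the agents in $S$ exert effort, the expected reward is $f(S)$. The function $f$ is monotone and $f(\varnothing)=0$. We write
\[
 d_i(S):=f(S)-f(S\setminus\{i\})
\]
for the \emph{marginal value} of $i$ in $S$, so $d_i(S)=0$ for $i\notin S$. Throughout, $f$ is \emph{supermodular}, i.e.\ $d_i(S)\le d_i(S')$ whenever $S\subseteq S'$. All numbers in the input are rational.

A linear contract gives each agent $i$ a share $t_i$ of the reward. The cheapest contract for which $S$ is a Nash equilibrium has $t_i=c_i/d_i(S)$ for $i\in S$ and $t_i=0$ otherwise~\cite{BFN,DEFK}. We call $c_i/d_i(S)$ the \emph{payment} of $i$. It is $0$ if $c_i=0$, and it is infinite if $c_i>0=d_i(S)$. The total payment and the principal's utility are
\[
 P(S):=\sum_{i\in S}\frac{c_i}{d_i(S)}\qquad\text{and}\qquad g(S):=\bigl(1-P(S)\bigr)f(S)\,,
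\]
with $g(S)=-\infty$ if $P(S)=\infty$. Let $OPT:=\max_{S\subseteq V}g(S)$.

Scaling $f$ and all costs by the same factor does not change $P$, so we normalize $f(V)=1$. A set $S$ has \emph{additive error} $OPT-g(S)$ and \emph{loss} $1-g(S)$. The empty set always has additive error at most $1$. If $g(S)\ge 0$ and $\rho\ge1$, then
\begin{equation}\label{eq:loss_to_additive}
 1-g(S)\le\rho\,(1-OPT)\qquad\text{implies}\qquad OPT-g(S)\le1-1/\rho\,.
\end{equation}

In our first theorem, $f$ is accessed through value queries.

\begin{theorem}\label{thm:general}
 The following hold for supermodular rewards.
 \begin{enumerate}[(i)]
  \item A deterministic polynomial time algorithm finds a set $S$ with $g(S)\ge0$ and $1-g(S)\le O(n/\ln^2n)\cdot(1-OPT)$.
  \item There is a constant $C$ with the following property. Let $n$ be sufficiently large and let $k$ be an integer with $\ln^2n\le k\le n/4$. For every randomized algorithm that makes at most $Q$ value queries, there is an instance with $OPT\ge1-Ck/n$ on which the algorithm outputs a set of positive utility with probability at most $(Q+1)2^{-k}$.
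 \end{enumerate}
 Hence the best additive error with polynomially many queries is $1-\Theta(\ln^2n/n)$, and each constant additive error below $1$ requires $2^{\Omega(n)}$ queries.
\end{theorem}

Demand queries do not change these conclusions, since for supermodular functions they can be simulated by polynomially many value queries~\cite{IFF}.

In our second theorem, $f$ is given explicitly. We say that $f$ has \emph{rank $r$} if $f(S)=\sum_{e\in E:\,e\subseteq S}w_e$, where $E$ is a family of hyperedges with at most $r$ agents each and the weights $w_e$ are nonnegative. Thus $r$ bounds the size of a collaboration, and graphs have rank $2$.

\begin{theorem}\label{thm:rank}
 For every $\eps>0$ and every sufficiently large constant $r$, the following hold for rewards of rank $r$.
 \begin{enumerate}[(i)]
  \item A deterministic polynomial time algorithm finds a set $S$ with $g(S)\ge0$ and
  \[1-g(S)\le(1+\eps)\,\frac{r}{\euler\ln r}\cdot(1-OPT)\,.\]
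  \item It is $\mathcal{NP}$-hard to distinguish between
  \[OPT\ge1-(1+\eps)\,\frac{\euler\ln r}{r}\qquad\text{and}\qquad OPT=0\,.\]
 \end{enumerate}
 Hence, unless $\mathcal P=\mathcal{NP}$, the best ratio for the loss is $(1+o(1))\,r/(\euler\ln r)$ and the best additive error is $1-(\euler+o(1))\ln r/r$, as $r\to\infty$.
\end{theorem}

The schemes of~\cite{DDPP,PS} permit an error worth $\eps\binom n2$ edges. Our last theorem shows that this cannot be improved to $\eps|E|$ edges.

\begin{theorem}\label{thm:graphs}
 Unless $\mathcal P=\mathcal{NP}$, there is no additive PTAS for the rewards $f(S)=|E(S)|/|E|$, where $(V,E)$ is a simple graph and $E(S)$ is the set of edges inside $S$.
\end{theorem}

We do not determine the optimal error for small ranks such as $r=2$, nor the leading constant in Theorem~\ref{thm:general}.

\section{Overview and Intuition}

This section is informal, and the later sections do not depend on it.

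\textbf{Cascades.}
Consider agents arranged in a tree. Each agent forms one hyperedge together with her roughly $r$ children, and the total weight of the hyperedges grows by a factor $q$ from each level to the next. An agent then receives about $r/q$ times more marginal value from her parent's hyperedge than from her own. Choose the costs so that a level needs total payment $1$ when the previous level is absent. When the previous level is present, it needs only $q/r$. So a tiny amount of weight at the roots decides whether the heavy levels are affordable. To amplify weight by a factor $r$ we need $\ln r/\ln q$ levels, and their total payment is
\[
 \frac{q}{\ln q}\cdot\frac{\ln r}{r}\,.
\]
This is minimized at $q=\euler$, which explains the constant in Theorem~\ref{thm:rank}.

\textbf{Square Root Prices.}
The algorithm considers the maximizers $S(\lambda)$ of $f(S)-\sqrt\lambda\sum_{i\in S}\sqrt{c_i}$. As $\lambda$ grows, agents leave. An agent of the optimal set can be expensive in $S(\lambda)$ only if she has lost much of her marginal value and has not yet left. One unit of lost reward destroys at most $r$ units of marginal value. We average over $\ln\lambda$ and use this fact to show that no instance is asymptotically worse than the cascade above.

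\textbf{Main Challenges.}
The query lower bound follows by feeding a cascade with a hidden set. The sharp $\mathcal{NP}$-hardness result has two further obstacles.

\textbf{Challenge 1.} The roots of the cascade should be cheap only if a given formula is satisfiable. A projection game achieves this, but the hyperedges of its unused labels weigh $r^{\Theta(1)}$ times more than the useful ones. Outweighing them would need a longer cascade and would spoil the constant.
\textbf{Our approach.} We pass the same labeling through a constant number of further games with few labels. Each of them uses its own soundness to amplify the useful weight by a small power of $r$, at a payment of only $O(1/r)$.

\textbf{Challenge 2.} For an unsatisfiable formula, the principal can still pay for half of the trees and make a profit. Forcing each level to be taken entirely or not at all, as in our query lower bound, doubles the constant.
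\textbf{Our approach.} We close the cascade into a loop. We add a small group of agents, two of whom are needed in every hyperedge, and who are affordable only if almost all leaves are present.

\section{Formal Statements}

We begin with the algorithm. Fix a precision $\xi\in(0,1]$ and rationals $a_i\ge0$ with $c_i\le a_i^2\le(1+\xi)c_i$. Write $a(S):=\sum_{i\in S}a_i$. For $\lambda\ge0$, let $S(\lambda)$ be the inclusion-wise largest maximizer of $f(S)-\sqrt\lambda\,a(S)$, and let
\[\ell(\lambda):=1-f(S(\lambda))\,.\]

\begin{lemma}\label{lem:chain}
 The sets $S(\lambda)$ are well defined, form a chain, and can be listed in polynomial time. They contain all agents with $a_i=0$. Every other agent has a threshold $\lambda_i\ge0$ such that $i\in S(\lambda)$ if and only if $\lambda\le\lambda_i$. Put $y_i:=a_i\sqrt{\lambda_i}$ for these agents, and put $\lambda_i:=\infty$, $y_i:=0$ if $a_i=0$. Then
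 \begin{enumerate}[(i)]
  \item $\ell(\lambda)=\sum_{i:\,\lambda_i<\lambda}y_i$;
  \item $d_i(S(\lambda))\ge y_i$ for all $i\in S(\lambda)$;
  \item $\sum_{i\notin S}y_i\le1-f(S)$ for all $S\subseteq V$.
 \end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
 \caption{Square Root Chain}\label{alg:chain}
 \Input{Supermodular reward $f$, costs $c_i$ for $i\in V$, precision $\xi$}
 Compute rationals $a_i\ge 0$ with $c_i\le a_i^2\le(1+\xi)c_i$\;
 $\mathcal C\gets\{S(\lambda):\lambda\ge0\}\cup\{\varnothing\}$\;
 \Output{A set $S\in\mathcal C$ that maximizes $g(S)$}
\end{algorithm}

If $OPT=0$, then Algorithm~\ref{alg:chain} is optimal. So in its analysis we assume $OPT>0$ and fix an optimal set $S^*$.

\begin{definition}\label{def:parameters}
 Let $I:=\{i\in S^*:c_i>0\}$. For $i\in I$, let $D_i:=d_i(V)$ and $\tau_i:=a_i^2/D_i$. Let $\eta:=1-f(S^*)$ and $B:=\sum_{i\in I}\tau_i$.
\end{definition}

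For $i\in I$ we have $D_i\ge d_i(S^*)>0$, and hence $B\le(1+\xi)P(S^*)$. The next theorem says that some set in the chain has both a small missing reward and a small payment.

\begin{theorem}\label{thm:averaging}
 There is $\lambda>0$ with $\ell(\lambda)+P(S(\lambda))\le\sigma\cdot(\eta+B)$, where
 \begin{enumerate}[(i)]
  \item $\sigma=1+40n/\ln^2n$, if $f$ is supermodular and $n\ge2$;
  \item $\displaystyle\sigma=2+\Bigl(\frac1\euler+\frac1{\ln r}\Bigr)\frac{r}{\ln\bigl(r/(2\euler\ln r)\bigr)}$, if $f$ has rank $r$ and $r\ge15$.
 \end{enumerate}
\end{theorem}

Let us derive the algorithmic parts of our main theorems. Put $\delta:=1-OPT=\eta+(1-\eta)P(S^*)$. Since $\eta\le\delta$, we have $\eta+P(S^*)\le\delta/(1-\delta)$. Every set satisfies $1-g(S)\le1-f(S)+P(S)$. So, with $\sigma':=(1+\xi)\sigma$, the output of Algorithm~\ref{alg:chain} has loss at most
\[
 \min\Bigl\{1,\ \frac{\sigma'\delta}{1-\delta}\Bigr\}\le(\sigma'+1)\,\delta\,.
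\]
Here we use the first term if $\delta\ge1/(\sigma'+1)$ and the second term otherwise. Taking $\xi=1$ gives Theorem~\ref{thm:general}(i), and taking $\xi=1/r$ gives Theorem~\ref{thm:rank}(i). The upper bounds on the additive error follow from~\eqref{eq:loss_to_additive}.

We turn to the lower bounds. The next lemma provides the instances for value queries.

\begin{lemma}\label{lem:hidden}
 Let $n$ be sufficiently large and let $k$ be an integer with $\ln^2n\le k\le n/4$. There are a set $U\subseteq V$ with $|U|\ge n/2$, costs $c_i$, a set function $f_0$, and a supermodular reward $f_T$ for each $k$-element set $T\subseteq U$, with the following properties. Say that $S$ \emph{reveals} $T$ if $T\subseteq S$ and $|S\cap U|<|U|/2$.
 \begin{enumerate}[(i)]
  \item Under $f_T$ we have $OPT\ge1-O(k/n)$.
  \item If $S$ does not reveal $T$, then $f_T(S)=f_0(S)$, and $g(S)\le0$ under $f_T$.
 \end{enumerate}
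\end{lemma}

To deduce Theorem~\ref{thm:general}(ii), choose $T$ uniformly at random. A fixed set reveals $T$ with probability at most $2^{-k}$. Fix the random bits of the algorithm and answer its queries according to $f_0$. With probability at least $1-(Q+1)2^{-k}$, neither the queries nor the output reveal $T$. In that event the algorithm behaves identically on $f_T$, and its output has no positive utility. Averaging over the random bits shows that some $T$ gives the required instance.

The reduction for bounded rank has two steps. In the first step the weights are not normalized, and $d_i(S)$ is the weight of the hyperedges that contain $i$ and lie inside $S$.

\begin{lemma}\label{lem:stages}
 Fix $\eps\in(0,1/6]$ and a sufficiently large $r$, and let $h$ be the largest even integer with $h\le r-4$. From a 3SAT formula one can construct in polynomial time a weighted hypergraph of rank $r-2$ and total weight at most $r^\eps$, a set $T$ of its agents called \emph{terminals}, and costs for all other agents, such that the following holds for $P'(S):=\sum_{i\in S\setminus T}c_i/d_i(S)$.
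 \begin{enumerate}[(i)]
  \item If the formula is satisfiable, then some $S\supseteq T$ has $P'(S)=O_\eps(1/r)$ and $d_i(S)=h/|T|$ for all $i\in T$.
  \item If the formula is unsatisfiable and $P'(S)<1$, then at most $\eps|T|$ terminals have $d_i(S)>0$.
 \end{enumerate}
\end{lemma}

The second step attaches a cascade to the terminals and closes the loop.

\begin{theorem}\label{thm:gap}
 For every $\eps>0$ and every sufficiently large constant $r$, it is $\mathcal{NP}$-hard to distinguish the following two cases for rewards of rank $r$.
 \begin{enumerate}[(i)]
  \item Some set $S$ has $f(S)\ge1-1/r$ and $P(S)\le(1+\eps)\,\euler\ln r/r$.
  \item Every set $S$ with $f(S)>0$ has $P(S)\ge1$.
 \end{enumerate}
\end{theorem}

In the first case $OPT\ge1-1/r-(1+\eps)\,\euler\ln r/r$, and in the second case $OPT=0$. Since $\eps$ is arbitrary, this gives Theorem~\ref{thm:rank}(ii).

We also obtain the whole trade-off between the optimum and the attainable utility. Fix $\beta\in(0,1]$. On instances with $OPT\ge1-\beta\,\euler\ln r/r$, Algorithm~\ref{alg:chain} obtains utility at least $1-\beta-o(1)$. Now multiply all costs in Theorem~\ref{thm:gap} by $\beta/(1+2\eps)$. For large $r$, the first case then satisfies this promise, and the second case has $OPT\le1-\beta/(1+2\eps)$. So, unless $\mathcal P=\mathcal{NP}$, the guarantee $1-\beta$ is asymptotically optimal for every $\beta$.

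Theorem~\ref{thm:graphs} is proved by a separate short reduction at the end of the appendix.

\appendix

\section{Appendix: Omitted Proofs}

Notation introduced in one subsection is local to that subsection.

\subsection{The Square Root Chain}

\subsubsection{Proof of Lemma~\ref{lem:chain}.}
These are standard properties of the decomposition in~\cite{Fujishige}, and we prove them for completeness. Let $S$ be a maximizer for $\lambda$ and let $S'$ be a maximizer for $\lambda'\ge\lambda$. By supermodularity and the optimality of $S'$,
\[
 f(S\cup S')-f(S)\ge f(S')-f(S\cap S')\ge\sqrt{\lambda'}\,a(S'\setminus S)\ge\sqrt\lambda\,a(S'\setminus S)\,.
\]
So $S\cup S'$ is a maximizer for $\lambda$. Hence the largest maximizer exists, and $S(\lambda')\subseteq S(\lambda)$.

Let $V=T_0\supsetneq T_1\supsetneq\dots\supsetneq T_k$ be the distinct sets $S(\lambda)$. By monotonicity of $f$, we have $T_k=\{i:a_i=0\}$. The values of $\lambda$ for which a given set is a maximizer form a closed set. So there are $0\le\nu_1<\dots<\nu_k$ such that $S(\nu_j)=T_{j-1}$, and $S(\lambda)=T_j$ for $\lambda$ slightly above $\nu_j$. Both $T_{j-1}$ and $T_j$ are maximizers for $\nu_j$, and the agents in $T_{j-1}\setminus T_j$ have threshold $\nu_j$.

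The function $\mu\mapsto\max_S(f(S)-\mu\,a(S))$ is convex with at most $n+1$ linear pieces on $[0,\infty)$. Its largest maximizer at a given rational $\mu$ is found by submodular minimization~\cite{IFF}. Recursively evaluating it at the intersection of two known pieces finds all pieces with $O(n)$ evaluations~\cite{ES,DDPP}. This lists the chain.

Since $T_{j-1}$ and $T_j$ are both maximizers for $\nu_j$, we have $f(T_{j-1})-f(T_j)=\sum_{i\in T_{j-1}\setminus T_j}y_i$. Summing over $j$ gives~(i). If $a_i>0$ and $i\in S(\lambda)$, then $i\in S(\lambda_i)\subseteq S(\lambda)$. The optimality of $S(\lambda_i)$ gives $y_i\le d_i(S(\lambda_i))\le d_i(S(\lambda))$, which is~(ii). For~(iii), let $Y_j:=T_{j-1}\setminus(T_j\cup S)$. By the optimality of $T_{j-1}$ and supermodularity,
\[
 \sum_{i\in Y_j}y_i\le f(T_{j-1})-f(T_{j-1}\setminus Y_j)\le f(S\cup T_{j-1})-f(S\cup T_j)\,.
\]
The right sides sum to $1-f(S\cup T_k)\le1-f(S)$. \qed

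\subsubsection{Common Estimates for Theorem~\ref{thm:averaging}.}
Write $d_i(\lambda):=d_i(S(\lambda))$. For $i\in I$, supermodularity and $f(V\setminus\{i\})\ge f(S(\lambda)\setminus\{i\})$ give
\begin{equation}\label{eq:single_drop}
 0\le D_i-d_i(\lambda)\le\ell(\lambda)\,.
\end{equation}
In particular $\lambda_i>0$, because $D_i>0$ and $\ell(\lambda)=0$ for all small $\lambda>0$. By Lemma~\ref{lem:chain}(i) and~(iii),
\begin{equation}\label{eq:missing_reward}
 \ell(\lambda)\le\bar\ell(\lambda):=\eta+\sum_{i\in I:\,\lambda_i<\lambda}y_i\,.
\end{equation}

Let $\lambda>0$. By Lemma~\ref{lem:chain}(ii), an agent $i\in S(\lambda)$ of positive cost has payment at most $a_i^2/y_i=y_i/\lambda_i\le y_i/\lambda$. By Lemma~\ref{lem:chain}(iii), the agents outside $S^*$ thus have total payment at most $\eta/\lambda$. An agent $i\in I\cap S(\lambda)$ has payment at most $\tau_iD_i/d_i(\lambda)$. Therefore
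\begin{equation}\label{eq:payment}
 P(S(\lambda))\le\frac\eta\lambda+B+X(\lambda)\,,\quad\text{where}\quad
 X(\lambda):=\sum_{i\in I:\,\lambda_i\ge\lambda}\frac{\tau_i}{y_i}\bigl(D_i-d_i(\lambda)\bigr)\,.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:averaging}(i).}
Define
\[
 F(\lambda):=\sqrt{\frac\eta\lambda}+\sum_{i\in I:\,\lambda_i<\lambda}\sqrt{\frac{\tau_i\lambda_i}{\lambda}}
 \qquad\text{and}\qquad
 G(\lambda):=\sum_{i\in I:\,\lambda_i\ge\lambda}\sqrt{\frac{\tau_i\lambda}{\lambda_i}}\,.
\]
We claim that
\begin{equation}\label{eq:ell_F}
 \ell(\lambda)\le\lambda F(\lambda)^2\,.
\end{equation}
Suppose that the step function $\bar\ell$ jumps from $\ell^-$ to $\ell^+$ at $\nu$. Each $i\in I$ with $\lambda_i=\nu$ has $D_i\le\ell^+$, by~\eqref{eq:single_drop} and~\eqref{eq:missing_reward} applied slightly above $\nu$. So $y_i=\sqrt{\tau_iD_i\lambda_i}\le\sqrt{\tau_i\lambda_i\ell^+}$, and
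\[
 \sqrt{\ell^+}-\sqrt{\ell^-}\le\frac{\ell^+-\ell^-}{\sqrt{\ell^+}}\le\sum_{i\in I:\,\lambda_i=\nu}\sqrt{\tau_i\lambda_i}\,.
\]
Summing over the jumps below $\lambda$ gives $\bar\ell(\lambda)^{1/2}\le\sqrt\lambda\,F(\lambda)$, which proves~\eqref{eq:ell_F}.

Next, $D_i-d_i(\lambda)\le\min\{D_i,\ell(\lambda)\}\le\sqrt{D_i\,\ell(\lambda)}$. Hence the term of $i$ in $X(\lambda)$ is at most $\sqrt{\tau_i\,\ell(\lambda)/\lambda_i}$, and~\eqref{eq:ell_F} gives $X(\lambda)\le F(\lambda)G(\lambda)$. Also $\eta/\lambda\le F(\lambda)^2$. So for $\lambda\le1$, the inequalities~\eqref{eq:payment} and~\eqref{eq:ell_F} give
\begin{equation}\label{eq:general_bound}
 \ell(\lambda)+P(S(\lambda))\le B+2\bigl(F(\lambda)+G(\lambda)\bigr)^2\,.
\end{equation}

Finally, $\int_0^\infty\min\{\sqrt{\lambda_i/\lambda},\sqrt{\lambda/\lambda_i}\}\,\frac{d\lambda}\lambda=4$. Using the Cauchy--Schwarz inequality twice,
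\begin{align*}
 \int_{1/n}^1\bigl(F(\lambda)+G(\lambda)\bigr)\frac{d\lambda}\lambda
 &\le2\sqrt{n\eta}+4\sum_{i\in I}\sqrt{\tau_i}\\
 &\le2\sqrt{n\eta}+4\sqrt{nB}\le\sqrt{20n(\eta+B)}\,.
\end{align*}
So some $\lambda\in[1/n,1]$ has $(F(\lambda)+G(\lambda))^2\le20n(\eta+B)/\ln^2n$. Substituting this into~\eqref{eq:general_bound} completes the proof. \qed

\subsubsection{Proof of Theorem~\ref{thm:averaging}(ii).}
The hyperedges that are not inside $S(\lambda)$ have total weight $\ell(\lambda)$, and each of them contains at most $r$ agents. Hence
\begin{equation}\label{eq:total_drop}
 \sum_{i\in I}\bigl(D_i-d_i(\lambda)\bigr)\le r\,\ell(\lambda)\,.
\end{equation}
This is the only property of hypergraphs that we use.

\emph{Bound on $\ell(\lambda)$.} By~\eqref{eq:total_drop}, the values $D_i$ of the agents $i\in I$ with $\lambda_i<\lambda$ sum to at most $r\,\ell(\lambda)$. By~\eqref{eq:missing_reward} and the Cauchy--Schwarz inequality,
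\[
 \ell(\lambda)\le\eta+\sqrt\lambda\sum_{i\in I:\,\lambda_i<\lambda}\sqrt{\tau_iD_i}
 \le\eta+\sqrt{\lambda Br\,\ell(\lambda)}\le\eta+\frac{\lambda rB+\ell(\lambda)}2\,.
\]
Thus
\begin{equation}\label{eq:ell_rank}
 \ell(\lambda)\le2\eta+\lambda rB\,.
\end{equation}

\emph{Bound on $X(\lambda)$.} By~\eqref{eq:missing_reward} and~\eqref{eq:total_drop}, the quantity
\[\frac1\lambda\Bigl(\bar\ell(\lambda)-\frac1r\sum_{i\in I}\bigl(D_i-d_i(\lambda)\bigr)\Bigr)\]
is nonnegative. Adding it to $X(\lambda)$ and collecting the terms of each agent, we get
\[
 X(\lambda)\le\frac\eta\lambda
 +\sum_{i\in I:\,\lambda_i\ge\lambda}\bigl(D_i-d_i(\lambda)\bigr)\Bigl(\frac{\tau_i}{y_i}-\frac1{r\lambda}\Bigr)
 +\sum_{i\in I:\,\lambda_i<\lambda}\frac{y_i-D_i/r}\lambda\,.
\]
Put $x_i:=D_i/(ry_i)$ and $b_i:=y_i/\lambda_i$. Then $b_i=a_i^2/y_i=\tau_iD_i/y_i=r\tau_ix_i$ and $D_i/r=b_ix_i\lambda_i$. Since $0\le D_i-d_i(\lambda)\le D_i$, we obtain
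\begin{equation}\label{eq:X_rank}
 X(\lambda)\le\frac\eta\lambda+\sum_{i\in I}\psi_i(\lambda)\,,\qquad
 \psi_i(\lambda):=\begin{cases}
  b_i\max\{0,\,1-x_i\lambda_i/\lambda\}&\text{if }\lambda\le\lambda_i\,,\\
  b_i(1-x_i)\lambda_i/\lambda&\text{if }\lambda>\lambda_i\,.
 \end{cases}
\end{equation}
If $x_i\ge1$, then $\psi_i\le0$ everywhere. If $x_i<1$, then $\psi_i\ge0$ everywhere and
\[
 \int_0^\infty\psi_i(\lambda)\frac{d\lambda}\lambda
 =b_i\Bigl(\ln\frac1{x_i}-(1-x_i)\Bigr)+b_i(1-x_i)
 =r\tau_i\,x_i\ln\frac1{x_i}\le\frac{r\tau_i}\euler\,.
\]
In both cases, the integral of $\psi_i(\lambda)/\lambda$ over any interval is at most $r\tau_i/\euler$.

\emph{Averaging.} Let $\lambda^-:=2\euler/r$, $\lambda^+:=1/\ln r$ and $\Lambda:=\ln(\lambda^+/\lambda^-)$. For $r\ge15$ we have $\Lambda>0$. Draw $\lambda\in[\lambda^-,\lambda^+]$ with density $1/(\Lambda\lambda)$. By~\eqref{eq:payment}, \eqref{eq:ell_rank} and~\eqref{eq:X_rank}, the expectation of $\ell(\lambda)+P(S(\lambda))$ is at most
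\[
 2\eta+B+\frac1\Lambda\Bigl(\lambda^+rB+\frac{2\eta}{\lambda^-}+\frac{rB}\euler\Bigr)
 \le\Bigl(2+\frac r\Lambda\Bigl(\frac1\euler+\frac1{\ln r}\Bigr)\Bigr)(\eta+B)\,.
\]
Some $\lambda$ attains at most the expectation. \qed

\subsection{The Query Lower Bound}

\subsubsection{Proof of Lemma~\ref{lem:hidden}.}
Let $L:=\lceil3\log_2n\rceil$ and $h:=\lfloor(n-2)/(2L)\rfloor$. Partition $V$ into one agent $z$, blocks $X_1,\dots,X_L$ of $h$ agents each, and a set $U$ of $N\ge n/2$ agents. Put $X_{L+1}:=\varnothing$. Let $\chi_T(S):=1$ if $T\subseteq S$ or $|S\cap U|\ge N/2$, and let $\chi_T(S):=0$ otherwise. Define
\begin{align*}
 A(S)&:=N\,|S\cap U|+\binom{|S\cap U|}2\,,\\
 R_0(S)&:=\chi_T(S)\cdot\ind{X_1\subseteq S}\,,\\
 R_j(S)&:=2^j\binom{|S\cap X_j|}2\binom h2^{-1}\cdot\ind{X_{j+1}\subseteq S}\qquad\text{for }1\le j\le L\,,\\
 f_T(S)&:=\ind{z\in S}\cdot\Bigl(A(S)+\sum_{j=0}^LR_j(S)\Bigr)\,.
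\end{align*}
Define $f_0$ in the same way, with $\ind{|S\cap U|\ge N/2}$ in place of $\chi_T(S)$. The agents in $U$ have cost $4$, the agents in $X_j$ have cost $2^j/\binom h2$, and $z$ has cost $2N^2$. Note that $A(S)\le2N^2$ for all $S$. The value $Z:=f_T(V)=f_0(V)$ does not depend on $T$, and $Z\ge2^L\ge n^3$. The normalized instance is obtained by dividing rewards and costs by $Z$. We compute payments before this division.

\emph{Supermodularity.} A set function is supermodular if and only if all its second differences in two distinct agents are nonnegative. For two agents of $U$, the second difference of $A$ is $1$. That of $R_0$ is at least $-1$, because $R_0$ is monotone with values in $\{0,1\}$. For all other pairs, the second difference of $A$ is $0$. That of $R_0$ is nonnegative, because $\chi_T$ is nonnegative, monotone, and depends only on $S\cap U$. So $A+R_0$ is supermodular. Each $R_j$ with $j\ge1$ is given by a weighted hypergraph. Finally, multiplying a nonnegative monotone supermodular function of $S\setminus\{z\}$ by $\ind{z\in S}$ preserves these three properties. The same argument applies to $f_0$.

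\emph{Property (i).} Let $S:=V\setminus(U\setminus T)$. Then $R_j(S)=2^j$ for $0\le j\le L$. So $f_T(S)\ge n^3$ and $f_T(S)/Z\ge1-2N^2/n^3\ge1-2/n$. The payment of $z$ is at most $2/n$. Each agent of $T$ has marginal value at least $N$, so these agents have total payment at most $8k/n$. Each agent of $X_j$ has marginal value at least $R_{j-1}(S)=2^{j-1}$, so each block has total payment at most $4/(h-1)$. Altogether $P(S)=O((k+\ln^2n)/n)=O(k/n)$.

\emph{Property (ii).} Suppose that $S$ does not reveal $T$. Then $f_T(S)=f_0(S)$ by definition. We show that $f_T(S)>0$ implies $P(S)\ge1$. Each agent of $U$ has marginal value at most $2N$, and so payment at least $2/N$. Thus we are done if $|S\cap U|\ge N/2$. Otherwise $\chi_T(S)=0$ and $R_0(S)=0$.

If $R_j(S)=0$ for all $j$, then $f_T(S)\le2N^2$, and the payment of $z$ is at least $1$. If not, let $j\ge1$ be the smallest index with $R_j(S)>0$, and let $m:=|S\cap X_j|\ge2$. Since $R_{j-1}(S)=0$, each agent in $S\cap X_j$ has marginal value $(m-1)2^j/\binom h2$. These agents have total payment $m/(m-1)>1$. \qed

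\subsection{Hardness for Bounded Rank}

A \emph{projection game} $\Gamma$ consists of a bipartite graph, whose edges are called \emph{constraints}, a set of labels $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each constraint $e$. A labeling of the vertices satisfies $e=(u,v)$ if $\pi_e$ maps the label of the left endpoint $u$ to the label of the right endpoint $v$. The value $\val(\Gamma)$ is the largest fraction of constraints satisfied by a labeling. The game is \emph{regular} if all vertices have the same positive degree, in which case the two sides have equal size. In the game $\Gamma^m$, the left vertices, right vertices, constraints and labels are $m$-tuples of those of $\Gamma$, and the maps act coordinatewise. We use the following form of the PCP and parallel repetition theorems.

\begin{theorem}[\cite{ALMSS,Feige,Raz}]\label{thm:pcp}
 There are a positive integer $\kappa$ and a polynomial time map from 3SAT formulas to regular projection games $\Gamma$ with at most $2^\kappa$ labels, such that the following holds. If the formula is satisfiable, then $\val(\Gamma)=1$. Otherwise, $\val(\Gamma^m)\le2^{-5m}$ for all $m\ge1$.
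\end{theorem}

To get this form, start from the clause--variable game of~\cite{Feige}, in which clauses have degree $3$ and variables have degree $5$. Replace each clause by $3$ twins and each variable by $5$ twins. This makes the game regular and preserves its value. Then take a sufficiently large constant power and apply~\cite{Raz}.

\subsubsection{Proof of Lemma~\ref{lem:stages}.}
Let $\Gamma$ be the game from Theorem~\ref{thm:pcp}. Put
\[
 J:=\Bigl\lceil\frac{4\kappa^2}\eps\Bigr\rceil,\quad
 m_0:=\lceil\log_2r\rceil,\quad
 m_1=\dots=m_J:=\Bigl\lceil\frac{\eps\log_2r}{2\kappa}\Bigr\rceil,\quad
 m_{J+1}:=0\,.
\]
Let $s_j:=2^{m_j}$, $s:=s_1$ and $W_j:=s^{j-J}$. For large $r$ we have
\begin{equation}\label{eq:stage_parameters}
 3s^\kappa\le r^\eps\le r\le s_0\qquad\text{and}\qquad s_0^\kappa\le r^{2\kappa}\le s^J\,.
\end{equation}

\emph{Stages.} We build stages $0,\dots,J$, where stage $j$ is a disjoint union of copies of $\Gamma^{m_j}$. Let $M_j$ be its number of constraints and $N_j$ its number of vertices on each side. Every vertex of stage $j$ then has degree $M_j/N_j$. Stage $0$ is a single copy.

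Each constraint $(u,v)$ of stage $j$ gets $h$ new vertices as \emph{children}. Half of them are copies of $u$ and half are copies of $v$, truncated to the first $m_{j+1}$ coordinates. For $j<J$, regularity implies that all vertices of $\Gamma^{m_{j+1}}$ occur equally often among the children. So we can group the children into disjoint copies of $\Gamma^{m_{j+1}}$, and any such grouping serves as stage $j+1$. Thus $N_{j+1}=hM_j/2$. The children of stage $J$ have only the empty label. They are the terminals, and $|T|=hM_J$.

\emph{Agents and hyperedges.} The agents of stage $j$ are the pairs of a vertex of stage $j$ and a label in $\Sigma^{m_j}$. Each of them has cost
\[\frac{2W_j}{s_jN_j^2}\,.\]
For each constraint $e=(u,v)$ of stage $j$ and each label $x\in\Sigma^{m_j}$, there is a hyperedge of weight $W_j/M_j$. It consists of two \emph{tails}, namely $(u,x)$ and $(v,\pi_e(x))$, and of $h$ \emph{heads}, one for each child of $e$. A copy of $u$ is paired with the truncation of $x$, and a copy of $v$ is paired with the truncation of $\pi_e(x)$.

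Each hyperedge has $h+2\le r-2$ agents. By~\eqref{eq:stage_parameters}, the total weight is at most $\sum_{j=0}^JW_js_j^\kappa\le1+2s^\kappa\le r^\eps$. For constant $r$ and $\eps$, the construction takes polynomial time. Given a set $S$ of agents, we call a hyperedge \emph{active} if it lies inside $S$.

\emph{Satisfiable formulas.} Apply a labeling that satisfies $\Gamma$ coordinatewise to all vertices of all stages. Let $S$ consist of the resulting agents and the terminals. Every constraint has exactly one active hyperedge. So each terminal has marginal value $1/M_J=h/|T|$. The $2N_0$ chosen agents of stage $0$ have marginal value $W_0/N_0$, and hence total payment $4/s_0$. For $j\ge1$, each of the $2N_j$ chosen agents of stage $j$ is a head of an active hyperedge, whose weight is $W_{j-1}/M_{j-1}=hW_{j-1}/(2N_j)$. Their total payment is therefore at most $8W_j/(shW_{j-1})=8/h$. Thus $P'(S)\le8(J+1)/h=O_\eps(1/r)$.

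\emph{Unsatisfiable formulas.} Let $P'(S)<1$. Call an agent of $S$ \emph{supported} if she is a head of an active hyperedge, and \emph{unsupported} otherwise. Define $\alpha_j,\beta_j,\gamma_j,\varphi_j$ so that stage $j$ has
\begin{itemize}
 \item $\alpha_jM_j$ active hyperedges,
 \item $\gamma_jM_j$ constraints with at least one active hyperedge,
 \item $\beta_jN_j$ unsupported agents of $S$, on both sides together,
 \item $\varphi_jN_j$ supported agents on the left side.
\end{itemize}
Each hyperedge has one left tail and $h/2$ left heads, and each left agent is a tail of $M_j/N_j$ hyperedges. Hence
\begin{equation}\label{eq:counting}
 \varphi_0=0\,,\qquad\alpha_j\le\varphi_j+\beta_j\,,\qquad\varphi_{j+1}\le\alpha_j\quad(j<J)\,.
\end{equation}

The marginal value of an unsupported agent comes only from hyperedges in which she is a tail. So the marginal values of the unsupported agents of stage $j$ sum to at most $2\alpha_jW_j$. They are positive because $P'(S)$ is finite. If $\beta_j>0$, the Cauchy--Schwarz inequality shows that the total payment of these agents is at least
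\[
 \frac{2W_j}{s_jN_j^2}\cdot\frac{(\beta_jN_j)^2}{2\alpha_jW_j}=\frac{\beta_j^2}{s_j\alpha_j}\,.
\]
Since $P'(S)<1$, we conclude in all cases that
\begin{equation}\label{eq:beta}
 \beta_j^2\le s_j(\varphi_j+\beta_j)\,.
\end{equation}

Next we show that, with $\gamma_{-1}:=0$,
\begin{equation}\label{eq:gamma}
 \gamma_j\le2\gamma_{j-1}+\frac{\beta_j}{s_j^2}+\frac1{s_j}\,.
\end{equation}
A vertex carries a supported agent only if its parent constraint has an active hyperedge. This applies to a $\gamma_{j-1}$ fraction of the vertices on each side. So at most a $2\gamma_{j-1}$ fraction of the constraints have such an endpoint. Let $\mathcal L(u)$ be the list of labels $x$ for which $(u,x)$ is an unsupported agent of $S$. The average of $|\mathcal L(u)|+|\mathcal L(v)|$ over the constraints $(u,v)$ is $\beta_j$. So this sum exceeds $s_j^2$ for at most a $\beta_j/s_j^2$ fraction of them.

Every remaining constraint $e=(u,v)$ with an active hyperedge has a label $x\in\mathcal L(u)$ with $\pi_e(x)\in\mathcal L(v)$. Give each vertex an independent uniformly random label from its list, or any label if the list is empty. Each such constraint is then satisfied with probability at least $s_j^{-4}$. Stage $j$ has value at most $s_j^{-5}$, so these constraints form at most a $1/s_j$ fraction. This proves~\eqref{eq:gamma}.

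We now solve the recurrences. For $j=0$, the inequalities~\eqref{eq:beta} and~\eqref{eq:gamma} give $\beta_0\le s_0$ and $\gamma_0\le2/s_0$. A vertex of stage $1$ has at most $s^\kappa$ labels, so $\varphi_1\le\gamma_0s^\kappa\le1$ by~\eqref{eq:stage_parameters}. We claim that
\[\varphi_j\le j^2s\qquad\text{and}\qquad\beta_j\le(j+1)s\qquad\text{for }1\le j\le J\,.\]
The first bound holds for $j=1$. It implies the second, since $\beta_j>(j+1)s$ would give $\beta_j(\beta_j-s)>j^2s^2\ge s\varphi_j$, contrary to~\eqref{eq:beta}. By~\eqref{eq:counting}, the two bounds together imply $\varphi_{j+1}\le(j+1)^2s$ for $j<J$. This proves the claim.

Hence~\eqref{eq:gamma} gives $\gamma_j\le2\gamma_{j-1}+(J+2)/s$ for all $j$. So $\gamma_J\le2^{J+1}(J+2)/s$, which is at most $\eps$ for large $r$, as $J$ does not depend on $r$. Only $h\gamma_JM_J=\gamma_J|T|$ terminals lie in an active hyperedge. \qed

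\subsubsection{Proof of Theorem~\ref{thm:gap}.}
It suffices to take a rational $\eps\in(0,1/6]$ and to prove the theorem with $1+O(\eps)$ in place of $1+\eps$. We start with the hypergraph of Lemma~\ref{lem:stages}, which we call the \emph{base}. Choose a rational $q\in[\euler,\euler+\eps]$ and put
\[
 L:=\lceil(1+\eps)\ln r\rceil+1\,,\qquad
 k:=\Bigl\lceil\sqrt{(2/\eps)\ln r}\,\Bigr\rceil\,,\qquad
 p:=\lfloor r/2\rfloor\,,\qquad
 \theta:=1+3\eps\,.
\]

\emph{The cascade.} Make each terminal the root of a complete $h$-ary tree of depth $L$, whose other nodes are new agents. Level $j$ of this forest has $n_j:=|T|h^j$ agents. The terminals form level $0$ and the leaves form level $L$. For $j<L$, each agent on level $j$ has cost $\theta q^j/n_j^2$. She \emph{owns} one hyperedge of weight $q^j/n_j$, which consists of herself and her children.

Call the hyperedges constructed so far \emph{original}, and let $Z$ be their total weight. Since $q^{L-1}\ge r^{1+\eps}$, for large $r$ we have
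\begin{equation}\label{eq:Z}
 r^{1+\eps}\le Z\le r^\eps+\frac q{q-1}\,q^{L-1}\le2q^{L-1}\,.
\end{equation}

\emph{The loop.} Add a set $Y$ of $p$ new agents, each with cost $Z/\binom p2$. Replace each original hyperedge $e$ by the $\binom p2$ hyperedges $e\cup\{y,y'\}$, one for each pair of distinct agents $y,y'\in Y$, and divide the weight of $e$ equally among them. For each ordered $k^2$-tuple of leaves, with repetitions allowed, add a \emph{closing} hyperedge that consists of these leaves and all of $Y$. The closing hyperedges have equal weights that sum to $Z/k$. Those that contain a given leaf have total weight at most $(k^2/n_L)(Z/k)=kZ/n_L$. Each leaf has cost $\theta kZ/n_L^2$.

For large $r$, all hyperedges have at most $r$ agents. The size is polynomial for constant $r$ and $\eps$. At the end, we divide all weights and costs by the total weight. We compute payments before this division.

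For an agent outside $Y$, the replacement can only decrease the marginal value that comes from an original hyperedge. It does not change that value if $Y\subseteq S$. The non-terminal agents of the base lie in no hyperedges other than the replacements of base hyperedges.

\emph{Satisfiable formulas.} Let $S$ be the set from Lemma~\ref{lem:stages}(i) together with all new agents. Only weight from the base is missing, so $f(S)\ge1-r^\eps/Z\ge1-1/r$. The payments are as follows.
\begin{itemize}
 \item The non-terminal agents of the base have total payment $O_\eps(1/r)$.
 \item Each terminal has marginal value at least $h/n_0$. The terminals have total payment at most $\theta/h$.
 \item For $1\le j<L$, each agent on level $j$ gets marginal value $hq^{j-1}/n_j$ from her parent's hyperedge. This level has total payment at most $\theta q/h$.
 \item By~\eqref{eq:Z}, each leaf has marginal value at least $hq^{L-1}/n_L\ge hZ/(2n_L)$. The leaves have total payment at most $2\theta k/h$.
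 \item Each agent of $Y$ has marginal value at least $Z/k$. These agents have total payment at most $2k/(p-1)$.
\end{itemize}
Since $h\ge r-5$ and $k=O_\eps(\sqrt{\ln r})$, for large $r$ we obtain
\[
 P(S)\le(L-1)\,\frac{\theta q}h+O_\eps\Bigl(\frac{\sqrt{\ln r}}r\Bigr)\le\bigl(1+O(\eps)\bigr)\frac{\euler\ln r}r\,.
\]

\emph{Unsatisfiable formulas.} Suppose that $f(S)>0$ and $P(S)<1$. Call a terminal \emph{exceptional} if it lies in an original base hyperedge that is contained in $S$. The replacement can only increase payments, so Lemma~\ref{lem:stages}(ii) shows that at most $\eps|T|$ terminals are exceptional.

From each leaf in $S$, walk towards the root for as long as the original hyperedge owned by the parent of the current agent is contained in $S$. The walk ends at an agent $i\in S$, say on level $j$. Unless $i$ is an exceptional terminal, her marginal value comes only from the hyperedge that she owns, or only from closing hyperedges if she is a leaf. In both cases her payment is at least $\theta/n_j$, while her subtree contains a $1/n_j$ fraction of all leaves. Summing over the distinct endpoints of the walks, the fraction of leaves that lie in $S$ is at most
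\[
 \eps+\frac{P(S)}\theta\le\eps+\frac1{1+3\eps}\le1-\eps\,,
\]
where we used $\eps\le1/6$. So the closing hyperedges inside $S$ have total weight at most
\[(1-\eps)^{k^2}Z\le Z/r^2\le Z\Big/\binom p2\,.\]

Let $m:=|S\cap Y|$. Every hyperedge contains at least two agents of $Y$, and $f(S)>0$, so $m\ge2$. An agent in $S\cap Y$ gets marginal value at most $(m-1)Z/\binom p2$ from the replaced hyperedges, and at most $Z/\binom p2$ from the closing ones. Her payment is therefore at least $1/m$. Hence $P(S)\ge1$, a contradiction. \qed

\subsection{Hardness for Graphs}

\subsubsection{Proof of Theorem~\ref{thm:graphs}.}
Let $H$ be a graph with $m$ edges and no isolated vertices, and let $\mu m$ be the size of its maximum cut, so $\mu\ge1/2$. It is $\mathcal{NP}$-hard to estimate $\mu$ within some positive constant~\cite{ALMSS}.

Fix an integer $K\ge4$. Subdivide each edge $e$ of $H$ by a vertex $z_e$, attach a new pendant vertex to $z_e$, and add $(K-3)m$ disjoint edges on new vertices. The resulting simple graph has $Km$ edges. Put $\tilde c_{z_e}:=1$, put $\tilde c_u:=\frac43\deg_H(u)^2$ for each vertex $u$ of $H$, and put $\tilde c_i:=0$ for all other vertices. The costs are $c_i:=\tilde c_i/(Km)^2$. For $\Phi(S):=1-f(S)+P(S)$ we have
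\[
 Km\cdot\Phi(S)=|E\setminus E(S)|+\sum_{i\in S}\frac{\tilde c_i}{\deg_S(i)}\,,
\]
where $\deg_S(i)$ is the number of neighbours of $i$ in $S$.

Adding an agent of cost $0$ does not increase $\Phi$. Once these agents are present, neither does adding $z_e$: the first term drops by at least $1$, and the sum grows by at most $1$. So to minimize $\Phi$ we only need to choose which vertices of $H$ lie in $S$. If $S$ contains $k_e$ endpoints of $e$, then
\[
 Km\cdot\Phi(S)=\sum_e\Bigl(2-k_e+\frac1{1+k_e}+\frac{4k_e}3\Bigr)\,.
\]
The summand is $3$ for $k_e\in\{0,2\}$ and $3-1/6$ for $k_e=1$. Hence the minimum of $\Phi$ is $x:=(3-\mu/6)/K$.

Every set has $g(S)\ge1-\Phi(S)$. If $g(S)>0$, then $\Phi(S)<2$, and $g(S)\le(1-\Phi(S)/2)^2$ by the inequality of arithmetic and geometric means. Therefore
\[1-x\le OPT\le(1-x/2)^2\le1-x+\frac9{4K^2}\,.\]
A set with additive error $1/K^2$ thus confines $x$ to an interval of length $13/(4K^2)$, and so confines $\mu$ to an interval of length less than $20/K$. For a sufficiently large constant $K$, this is $\mathcal{NP}$-hard. \qed

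\end{document}
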